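\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\A}{{\bf A}}
\newcommand{\PP}{{\bf P}}
\newcommand{\T}{{\cal T}}
\newcommand{\id}{{\rm id}}
\newcommand{\ep}{\epsilon}

\begin{document}

\title{Weak factorization and the real analytic\\ tame generators problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Shestakov and Umirbaev, Nagata's automorphism is not a
composition of polynomial automorphisms each of which changes only one
coordinate. We show that no obstruction of this kind survives over the real
numbers once the factors are allowed to be analytic. For every $n$, every
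polynomial automorphism of $\R^n$ is a finite composition of real analytic
diffeomorphisms each of which changes only one coordinate. For Nagata's
automorphism, we also give an explicit factorization in which each factor is
affine in the coordinate that it changes.
\end{abstract}

\section{Introduction}\label{sect:intro}

Let $n$ be a natural number. A diffeomorphism $E=(e_1,\ldots,e_n)$ of $\R^n$
will be called {\it elementary} if there is an index $l$ such that $e_i=x_i$
for all $i\neq l$. A {\it polynomial automorphism} of $\R^n$ is a polynomial
map with a polynomial inverse. If such a map is elementary, then $e_l=ax_l+b$,
where $a$ is a nonzero constant and $b$ is a polynomial in the other
variables. The finite compositions of these maps are the {\it tame} polynomial
automorphisms. The tame generators problem asks whether there are any others.

There are no others when $n=2$, by Jung~\cite{Jung}. For $n=3$,
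Nagata~\cite{Nagata} proposed
\begin{equation}\label{eq:nagata}
(x-2wy-w^2z,\ y+wz,\ z),\qquad w=xz+y^2,
\end{equation}
as a counterexample, and Shestakov and Umirbaev~\cite{SU} proved that it is not
tame in characteristic zero (see also Kuroda~\cite{Kuroda}). It does become
tame when a variable is added, by Smith~\cite{Smith}. The same is true of every
automorphism in three variables which fixes a variable, if sufficiently many
variables are added~\cite{BEW}.

One may keep the number of variables and enlarge the ring of functions instead.
For matrices, the effect of doing so is well understood. Cohn~\cite{Cohn} found
an element of $SL_2(\C[x,y])$ which is not a product of elementary matrices.
On the other hand, null-homotopic maps from finite-dimensional spaces to
$SL_m$ are such products in the continuous category, by
Vaserstein~\cite{Vaserstein}, and in the holomorphic category over Stein spaces,
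by Ivarsson and Kutzschebauch~\cite{IK}. The purpose of this paper is to answer
the corresponding nonlinear question over $\R$: is every polynomial
automorphism a finite composition of real analytic elementary diffeomorphisms?

The earlier results known to us are local, compactly supported, or
approximate. The germ of a diffeomorphism is a composition of elementary germs
and permutations of the coordinates~\cite[Theorem 10.7]{Rudin}. By cutting an
isotopy into short pieces, one factors the end map of any compactly supported
isotopy; Teshima et al.~\cite{Teshima} used this to prove approximation
theorems. Uniform approximation of plane homeomorphisms by such compositions is
the subject of Ulam's Problem~20 in the Scottish Book, studied by
Eggleston~\cite{Eggleston}. In the holomorphic category, Anders\'en and
Lempert~\cite{AL} showed that compositions of overshears form a dense but proper
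subgroup of the automorphism group of $\C^n$ for $n\geq 2$. These arguments do
not yield a finite factorization of (\ref{eq:nagata}) on the whole of $\R^3$,
since its derivative is unbounded. The behavior at infinity really matters:
there are analytic diffeomorphisms of $\R^2$ with no finite factorization
(Section~\ref{sect:last}).

We answer the question in the affirmative for all $n$, with no additional
variables (Theorem~\ref{thm:main}). Two systems of polynomial coordinates give
two compactifications of $\R^n$, and the weak factorization theorem~\cite{AKMW}
joins them by blow-ups at infinity. Each compactification determines a class of
vector fields coming in from infinity. We show that the property of being
straightened by finitely many elementary diffeomorphisms is unaffected by a
blow-up. The comparison of such vector fields is in the spirit of Durfee's
uniqueness theorem for neighborhoods of algebraic sets~\cite{Durfee}; what has
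to be added is the finiteness of the number of factors.

The results are stated in Section~\ref{sect:main}. In Section~\ref{sect:tame},
we factor several special kinds of diffeomorphisms. In
Section~\ref{sect:fields}, we derive a criterion for straightening a vector
field at infinity. Section~\ref{sect:heart} treats manifolds with corners and
their blow-ups, and is the core of the argument. The main theorem is proved in
Section~\ref{sect:proof}. Section~\ref{sect:nagata}, which can be read
independently, deals with Nagata's automorphism. We end with some remarks on
what is not settled here.

\section{Main result}\label{sect:main}

Here is the main theorem.

\begin{theorem}\label{thm:main}
For every $n\geq 1$, every polynomial automorphism of $\R^n$ is a composition of
finitely many real analytic elementary diffeomorphisms of $\R^n$.
\end{theorem}

Grouping the factors, one may equally say that polynomial automorphisms are
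finite compositions of analytic diffeomorphisms which are triangular for
various orderings of the coordinates. No information about generators of the
group of polynomial automorphisms is used in the proof.

An elementary diffeomorphism is called an {\it analytic overshear} if
$e_l=ax_l+b$, where $a>0$ and $b$ are real analytic functions of the other
variables. These are the most direct analogues of elementary polynomial
automorphisms, and they suffice for the classical example.

\begin{theorem}\label{thm:nagata}
Nagata's automorphism $(\ref{eq:nagata})$ is a composition of at most $60$
analytic overshears of $\R^3$.
\end{theorem}

Theorem~\ref{thm:main} is obvious for $n=1$, so we assume that $n\geq 2$.
``Smooth'' means $C^\infty$. We denote by $\T$ the group generated by the smooth
elementary diffeomorphisms of $\R^n$. It contains all invertible affine maps.
Most of the work consists in showing that polynomial automorphisms belong
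to~$\T$.

We identify $\R^n\setminus\{0\}$ with $S^{n-1}\times\R$ by $(p,r)\mapsto e^rp$.
We use without further comment the {\it disc theorem}: two embeddings of a
closed disc in a connected manifold of the same dimension, with the same
orientation if the manifold is orientable, differ by a compactly supported
ambient isotopy~\cite[Chapter 8]{Hirsch}.

\section{Factorization lemmas}\label{sect:tame}

We begin with a well-known observation. Matrices are measured by the operator
norm.

\begin{lemma}\label{lem:small}
{\rm (i)} If a smooth map $F:\R^n\to\R^n$ satisfies $\|DF-I\|\leq 1/2$
everywhere, then $F$ is a composition of $n$ elementary diffeomorphisms. They
can be taken analytic if $F$ is analytic.

{\rm (ii)} Let $(G_t)_{0\leq t\leq 1}$ be diffeomorphisms of $\R^n$ with
$G_0=\id$. Assume that $\|DG_t(x)^{-1}\|$ is bounded, and that $DG_t(x)$ is
continuous in $t$, uniformly in $x$. Then $G_1\in\T$.
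\end{lemma}

\begin{proof}
(i) Write $F=(f_1,\ldots,f_n)$ and put
$F_j=(f_1,\ldots,f_j,x_{j+1},\ldots,x_n)$. Since $\|DF_j-I\|\leq 1/2$, the
contraction principle shows that $F_j$ is a diffeomorphism. The map
$F_jF_{j-1}^{-1}$ changes only the $j$-th coordinate.

(ii) The assertion (i) applies to $G_{t'}G_t^{-1}$ whenever $|t-t'|$ is small.
\end{proof}

The next lemma allows arbitrarily large distortion. It treats one coordinate as
an auxiliary variable, as in Smith's argument~\cite{Smith}. Write the points of
$\R^n$ as $(v,c,r)\in\R^m\times\R^{n-m-1}\times\R$, where $1\leq m\leq n-1$. For
a smooth function $\theta$ on $\R^n$, put
$$
B_\theta(v,c,r)=(e^{\theta(v,c,r)}v,\ c,\ r).
$$

\begin{lemma}\label{lem:dilation}
If $B_\tau$ is a diffeomorphism and $\tau=0$ for all sufficiently large $|v|$,
uniformly in $(c,r)$, then $B_\tau\in\T$.
\end{lemma}

\begin{proof}
First, let $B_\theta$ be any diffeomorphism with $\partial_r\theta\geq 1/2$. We
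claim that $B_\theta\in\T$. The map $U(v,c,r)=(e^rv,c,r)$ belongs to $\T$, and
$T(v,c,r)=(v,c,\theta(v,c,r))$ is an elementary diffeomorphism. The maps
$B_\theta$ and $UT$ have the same first $n-1$ components. Hence
$B_\theta(UT)^{-1}$ is elementary, which proves the claim.

Put $H=\sum_iv_i\partial_{v_i}$. The Jacobian of $B_\tau$ is
$e^{m\tau}(1+H\tau)$. It vanishes nowhere and equals $1$ somewhere, so
$1+H\tau>0$. Define
$$
a=1+\frac{1+(\partial_r\tau)^2}{1+H\tau}.
$$
Since $a=2$ for large $|v|$, the function $a$ is bounded when $(c,r)$ ranges
over a compact set. Therefore, all solutions of $dv/dr=a(v,c,r)v$ exist for all
$r$. Solving this equation from time $0$ to time $r$, we obtain a
diffeomorphism $B_\theta$ with $\partial_r\theta=a\circ B_\theta\geq 1$. We have
$B_\tau B_\theta=B_{\theta'}$ for $\theta'=\theta+\tau\circ B_\theta$, and
$$
\partial_r\theta'=\bigl(a(1+H\tau)+\partial_r\tau\bigr)\circ B_\theta
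\geq\bigl(1+(\partial_r\tau)^2+\partial_r\tau\bigr)\circ B_\theta\geq\frac34 .
$$
By the claim, $B_\theta$ and $B_{\theta'}$ belong to $\T$. Hence so does
$B_\tau$.
\end{proof}

We say that a diffeomorphism $g$ of $\R^n$ is {\it conical} if there is a
diffeomorphism $f$ of $S^{n-1}$ such that $g(p,r)=(f(p),r)$ for all large $r$.
The proof of the following lemma is an infinite repetition argument of the kind
introduced by Mazur~\cite{Mazur}.

\begin{lemma}\label{lem:conical}
Every conical diffeomorphism belongs to $\T$.
\end{lemma}

\begin{proof}
Let $g$ be conical. Composing it with a reflection if necessary, we may assume
that $g$ preserves orientation. By the disc theorem and
Lemma~\ref{lem:small}(ii), we may assume that $g$ is the identity near the
origin. After conjugation by a dilation, there is $\lambda>4$ such that $g=\id$
for $|x|\leq 2$, and $g=\hat f$ for $|x|\geq\lambda/2$. Here
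$\hat f(p,r)=(f(p),r)$.

Put $g_s(x)=\lambda^sg(\lambda^{-s}x)$ for $s\geq 0$, and
$A_j=\{\lambda^j\leq|x|\leq\lambda^{j+1}\}$ for integers $j\geq 0$. The map
$g_j$ is the identity on $A_i$ for $i<j$, and equals $\hat f$ on $A_i$ for
$i>j$. In particular, it preserves every $A_i$. For $0\leq t\leq 1$, both
$g_{j+t}^{-1}g_j$ and $g_jg_{j+t}^{-1}$ are supported in the interior of
$A_j\cup A_{j+1}$. Thus we may define diffeomorphisms
$$
P_t=\prod_{j\ {\rm even}}g_{j+t}^{-1}g_j,\qquad
Q_t=\prod_{j\ {\rm odd}}g_jg_{j+t}^{-1}.
$$
In each product, the factors have disjoint supports, and are conjugates by
dilations of one compactly supported isotopy starting at the identity. Hence
$P_1,Q_1\in\T$ by Lemma~\ref{lem:small}(ii).

It remains to check that $Q_1P_1=g$. Both sides are the identity on the unit
ball. On $A_0$, we have $P_1=g$ and $Q_1=\id$. On $A_j$ with $j$ odd, we have
$P_1=g_j^{-1}\hat f$ and $Q_1=g_j$. On $A_j$ with $j\geq 2$ even, we have
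$P_1=g_j$ and $Q_1=\hat fg_j^{-1}$. This proves the lemma.
\end{proof}

Let $\kappa:\R^{n-1}\to S^{n-1}$ be an open embedding, and let $G$ be a
diffeomorphism of $\R^n$ supported in $\kappa(K)\times[r_0,\infty)$ for some
compact set $K$ and some $r_0\in\R$. We denote by $G^\kappa$ the diffeomorphism
$(\kappa\times\id)^{-1}G(\kappa\times\id)$ of $\R^{n-1}\times\R=\R^n$.

\begin{lemma}\label{lem:sector}
If $G^\kappa\in\T$, then $G\in\T$.
\end{lemma}

\begin{proof}
Put $\kappa_0(u)=(u,1)/\sqrt{1+|u|^2}$. There is a diffeomorphism $f$ of
$S^{n-1}$, isotopic to an orthogonal map, such that $f\kappa=\kappa_0$ on a ball
containing $K$. The isotopy gives a conical diffeomorphism which equals
$f\times\id$ for $r\geq r_0-1$. Conjugating $G$ by it, we may assume that
$\kappa=\kappa_0$ by Lemma~\ref{lem:conical}. Conjugating by a dilation, we may
further assume that $G$ is supported in $\{x_n\geq 1\}$.

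Choose a smooth function $q>0$ on $\R$ and a diffeomorphism $\mu$ of $\R$ such
that $q(s)=s$ and $\mu(s)=\log s$ for $s\geq 1/2$. Define $\Lambda(x)=(u,r)$ by
$$
u=\frac{(x_1,\ldots,x_{n-1})}{q(x_n)},\qquad
r=\mu(x_n)+\frac12\log(1+|u|^2).
$$
Then $\Lambda\in\T$, and $\Lambda$ agrees with $(\kappa_0\times\id)^{-1}$ on
$\{x_n\geq 1/2\}$. Therefore $G=\Lambda^{-1}G^\kappa\Lambda$ belongs to $\T$.
\end{proof}

A diffeomorphism of $\R^n$ is said to be {\it radial} if it is the identity near
the origin and has the form $(p,r)\mapsto(p,R(p,r))$.

\begin{lemma}\label{lem:radial}
Every radial diffeomorphism belongs to $\T$.
\end{lemma}

\begin{proof}
Using a partition of unity, choose smooth functions
$0=t_0\leq\cdots\leq t_N=1$ on $S^{n-1}$ such that each $t_j-t_{j-1}$ has
compact support in a coordinate ball. The maps
$G_j(p,r)=(p,\,r+t_j(p)(R(p,r)-r))$ are radial diffeomorphisms, because a convex
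combination of increasing diffeomorphisms of $\R$ is again one. In the $j$-th
chart, $G_jG_{j-1}^{-1}$ is elementary. Hence it belongs to $\T$ by
Lemma~\ref{lem:sector}.
\end{proof}

\section{Vector fields at infinity}\label{sect:fields}

Let $S$ be a closed Riemannian manifold of dimension $n-1$. Fix $\delta>0$ so
small that, for every vector field $X$ on $S$ with $\|X\|_{C^1}\leq\delta$, the
map $\exp\circ X$ is a diffeomorphism whose inverse has derivative of norm at
most $2$. We also require $\delta$ to be smaller than the injectivity radius. We
call a smooth family $(\psi_s)_{0<s\leq\ep}$ of diffeomorphisms of $S$ with
$\psi_\ep=\id$ {\it simple} if one of the following conditions holds:

\medskip

(S1) $\psi_s=\exp\circ X_s$ with $\|X_s\|_{C^1}\leq\delta$ for all $s$.

(S2) All $\psi_s$ are supported in a fixed compact subset of a chart
$\R^{n-1}\to S$, and change only the first coordinate of this chart.

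(S3) All $\psi_s$ are supported in a fixed compact subset $K$ of an open set
which is identified with the total space of a vector bundle. On this open set,
$\psi_s(v)=e^{\tau(v,s)}v$ for a smooth function $\tau$ which vanishes for
$v\notin K$.

\medskip

We emphasize that no bound on derivatives is imposed in (S2) and (S3).

\begin{lemma}\label{lem:simple}
Let $(\psi_s)$ be simple, let $\iota:S\to S^{n-1}$ be any diffeomorphism, and let
$s:\R\to(0,\ep]$ be a smooth function equal to $\ep$ near $-\infty$. Then
$$
\Psi(p,r)=(\iota\psi_{s(r)}\iota^{-1}(p),\ r)
$$
defines an element of $\T$.
\end{lemma}

\begin{proof}
In case (S2), this follows from Lemma~\ref{lem:sector}.

In case (S1), put $\psi_s^a=\exp\circ\,aX_s$ for $0\leq a\leq 1$. As
$|a-a'|\to 0$, the map $\psi^{a'}_s(\psi_s^a)^{-1}$ tends to the identity in the
$C^1$ topology, uniformly in $s$ and $a$. Hence it suffices to treat a map
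$\Psi(p,r)=(\phi_r(p),r)$, where the $\phi_r$ lie in a prescribed $C^1$
neighborhood of the identity of $S^{n-1}$, and $\phi_r=\id$ for $r\ll 0$. Given
$\eta>0$, choose an increasing diffeomorphism $\beta$ of $\R$, equal to the
identity near $-\infty$, which increases so slowly that
$|\partial_r\phi_{\beta(r)}(p)|\leq\eta$ everywhere. The map
$$
x\mapsto|x|\,\phi_{\beta(\log|x|)}(x/|x|)
$$
is conjugate to $\Psi$ by a radial diffeomorphism. Its derivative is within
$1/2$ of $I$ if $\eta$ and the neighborhood are small. Thus $\Psi\in\T$ by
Lemmas~\ref{lem:small} and~\ref{lem:radial}.

In case (S3), let $c$ denote the projection of the vector bundle. Choose smooth
functions $0=t_0\leq\cdots\leq t_N$ on the base, with $t_N\leq 1$ everywhere and
$t_N=1$ on $c(K)$, such that each $t_j-t_{j-1}$ has compact support in a
coordinate ball over which the bundle is trivial. Define $\tau_j$ by
$$
e^{\tau_j}=1+t_j(c)(e^\tau-1).
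$$
Let $H$ be the Euler vector field of the bundle. As in
Lemma~\ref{lem:dilation}, we have $1+H\tau>0$. The function
$e^{\tau_j}(1+H\tau_j)$ is a convex combination of $1$ and $e^\tau(1+H\tau)$, and
so is positive. Hence $v\mapsto e^{\tau_j}v$ is a family of diffeomorphisms. Let
$\Psi_j$ be the corresponding diffeomorphism of $\R^n$, so that $\Psi_0=\id$ and
$\Psi_N=\Psi$. In the chart given by the $j$-th trivialization,
$\Psi_j\Psi_{j-1}^{-1}$ has the form considered in Lemma~\ref{lem:dilation}. It
belongs to $\T$ by that lemma and Lemma~\ref{lem:sector}.
\end{proof}

Let $\xi$ be a smooth vector field defined outside a compact subset of $\R^n$. We
say that $\xi$ is {\it straight} if there is $h\in\T$ such that, outside a
compact set, $h_*\xi$ is a positive function times $-\partial_r$.

Let $\rho>0$ be a smooth function on $\R^n$ which tends to $0$ at infinity, and
take $0<\ep<\max\rho$. Put
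$$
N=\{\rho\leq\ep\},\qquad S=\{\rho=\ep\}.
$$
Assume that $\xi$ is defined on $N$ and that $\xi\rho>0$ there. Then $S$ is a
closed manifold. Following the orbits of $\xi$ until they reach $S$, we get a map
$\ell_\xi:N\to S$, and $(\ell_\xi,\rho):N\to S\times(0,\ep]$ is a diffeomorphism.
If $\xi'$ is a second such vector field, we define the {\it transition family} of
$(\xi,\xi')$ by
$$
\psi_s=\ell_\xi\circ\bigl(\ell_{\xi'}|_{\{\rho=s\}}\bigr)^{-1}\qquad(0<s\leq\ep).
$$

\begin{proposition}\label{prop:compare}
{\rm (i)} The vector field $\xi$ is straight if and only if there exist $h\in\T$
and a diffeomorphism $\iota:S\to S^{n-1}$ such that
$h=(\iota\ell_\xi,-\log\rho)$ outside a compact set.

{\rm (ii)} If the transition family of $(\xi,\xi')$ is simple, then $\xi$ is
straight if and only if $\xi'$ is straight.
\end{proposition}

\begin{proof}
(i) The ``if'' part is clear. Assume that $h_0\in\T$ straightens $\xi$. Near
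infinity, $h_0$ identifies the ends of the orbits of $\xi$ bijectively with the
ends of the rays. Hence the spherical component of $h_0$ is $\iota\ell_\xi$ there,
for a bijection $\iota:S\to S^{n-1}$. Since this component is a submersion,
$\iota$ is a diffeomorphism. The function $-\log\rho\circ h_0^{-1}$ has positive
derivative along the rays near infinity, and tends to $\infty$. It therefore
agrees near infinity with the function $R$ of a radial diffeomorphism $G$. By
Lemma~\ref{lem:radial}, we may take $h=Gh_0$.

(ii) Given $\iota$, define $\Psi\in\T$ as in Lemma~\ref{lem:simple}, with
$s(r)=e^{-r}$ for large $r$. Near infinity, we have
$$
\Psi\circ(\iota\ell_{\xi'},-\log\rho)=(\iota\ell_\xi,-\log\rho).
$$
The assertion follows from (i).
\end{proof}

\section{Analysis of blow-ups}\label{sect:heart}

In this section, $W$ is a compact smooth manifold with corners whose interior is
identified with $\R^n$. Near a point $q\in\partial W$, there are coordinates in
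which $W$ is given by $x_1\geq 0,\ldots,x_m\geq 0$, and $q$ is the origin. We call
the sets $\{x_i=0\}$ the {\it faces through} $q$, and $x_i$ their {\it defining
functions}. By a partition of unity, there is a smooth function $\rho$ on $W$,
positive in the interior, which near each boundary point is a positive smooth
function times $x_1\cdots x_m$. For a bounded vector field $\xi$, we have locally
\begin{equation}\label{eq:rho}
\frac{\xi\rho}{\rho}=\sum_{i=1}^m\frac{\xi x_i}{x_i}+O(1).
\end{equation}

A smooth vector field $\xi$ on $W$ is said to be {\it admissible} if, at each
$q\in\partial W$, we have $\xi x_i\geq 0$ for all faces through $q$, and
$\xi x_i>0$ for at least one of them. It is said to be {\it strict} if
$\xi x_i>0$ for all of them. Strict vector fields exist and form a convex set.

Let $\xi$ be admissible. Near $q$, we have $\xi x_i\geq-Cx_i$ for a constant $C$
and all $i$, and $\xi x_i$ is bounded below by a positive constant for some $i$.
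By (\ref{eq:rho}), we get $\xi\rho>0$ on $N=\{0<\rho\leq\ep\}$ for small $\ep$. So
we are in the situation of Section~\ref{sect:fields}. The forward orbit of a
boundary point stays in $W$. It does not meet $\partial W$ again, since at such a
meeting some $x_i$ would have been negative just before. Thus it reaches $S$
transversally. Consequently, $\ell_\xi$ extends smoothly to the closure
$\overline N$ of $N$ in $W$. If $-t$ denotes the time needed to reach $S$, then
\begin{equation}\label{eq:embed}
(\ell_\xi,t):\overline N\to S\times\R
\end{equation}
is a smooth embedding under which $\xi=\partial_t$. It depends continuously on
$\xi$ in the $C^\infty$ topology.

\begin{proposition}\label{prop:independent}
If one admissible vector field on $W$ is straight, then all of them are.
\end{proposition}

\begin{proof}
First, let $\xi_0$ and $\xi_1$ be strict, and put $\xi_a=(1-a)\xi_0+a\xi_1$ for
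$0\leq a\leq 1$. Fix a metric on $W$. By (\ref{eq:rho}) and compactness, there
are $\ep>0$ and $c>0$ such that $\xi_a\rho\geq c|d\rho|>0$ on $N$ for all $a$. In
other words, $\xi_a$ is uniformly transverse to the level sets of $\rho$. The map
$\ell_{\xi_a}$ is a submersion on the compact set $\overline N$, depends smoothly
on $a$, and the kernel of its derivative is spanned by $\xi_a$. Hence the inverse
of $\ell_{\xi_a}|_{\{\rho=s\}}$ has derivative bounded independently of $a$ and
$s$. It follows that the transition family of $(\xi_a,\xi_{a'})$ is within
$O(|a-a'|)$ of the identity in the $C^1$ topology, uniformly in $s$. It satisfies
(S1) if $|a-a'|$ is small. By Proposition~\ref{prop:compare}(ii), $\xi_0$ is
straight if and only if $\xi_1$ is.

Now let $\xi$ be admissible. It suffices to pass from $\xi$ to a strict vector
field by finitely many steps, each with a transition family satisfying (S2). For
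$q\in\partial W$, choose a tangent vector at $q$ which is positive on the defining
functions of all faces through $q$. In a suitable chart $(u_1,\ldots,u_{n-1})$ of
$S$ around $\ell_\xi(q)$, this vector is written, by means of (\ref{eq:embed}), as
$$
Y_q=\alpha\,\partial_{u_1}+\beta\,\partial_t\qquad(\alpha,\beta\in\R).
$$
Extend $Y_q$ with constant coefficients. Choose a compact neighborhood $O_q$ of
$q$ in $W$, disjoint from $S$ and lying over the chart, so small that $Y_qx_i>0$
on $O_q$ for all faces through $q$, no other face meets $O_q$, and $Y_q\rho>0$ on
$O_q\cap N$. By (\ref{eq:rho}), we can arrange that these inequalities persist
under small perturbations of $Y_q$. Take finitely many points $q_1,\ldots,q_k$ and
smooth functions $b_j\geq 0$ supported in $O_{q_j}$, with $\sum_jb_j>0$ on
$\partial W$.

Starting from $\xi^0=\xi$, define $\xi^j=\xi^{j-1}+\eta b_jY^j$. Here $Y^j$ is given
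by the same formula as $Y_{q_j}$, but in the coordinates (\ref{eq:embed})
associated with $\xi^{j-1}$. If $\eta>0$ is small enough, then each $Y^j$ is so
close to $Y_{q_j}$ that the inequalities above hold for it. Hence every $\xi^j$ is
admissible with $\xi^j\rho>0$ on $N$, and $\xi^k$ is strict. Along an orbit of
$\xi^j$, the map $\ell_{\xi^{j-1}}$ varies only within a compact subset of the
$j$-th chart, and there only $u_1$ varies. Therefore, the transition family of
$(\xi^{j-1},\xi^j)$ satisfies (S2).
\end{proof}

We say that $W$ is {\it straight} if its admissible vector fields are straight.

The manifolds we need arise as follows. Let $V$ be a smooth complete variety over
$\R$ containing $\A^n$ as a dense open subset, such that $D=V\setminus\A^n$ is a
simple normal crossings divisor. The real loci of the irreducible components of
$D$ are smooth hypersurfaces of $V(\R)$, possibly empty, with normal crossings.
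We cut $V(\R)$ along them. That is, in a chart where $D=\{x_1\cdots x_m=0\}$, we
replace the chart by the disjoint union of its $2^m$ closed orthants. The result
is a compact manifold with corners $W(V)$, whose interior is $\R^n$.

Let $C\subset D$ be a smooth irreducible closed subvariety of codimension at least
two in $V$ which has normal crossings with $D$. Let $V'$ be the blow-up of $V$
along $C$. The following is the key proposition.

\begin{proposition}\label{prop:key}
$W(V')$ is straight if and only if $W(V)$ is straight.
\end{proposition}

\begin{proof}
Put $W=W(V)$ and $W'=W(V')$, and let $Z\subset\partial W$ be the inverse image of
$C(\R)$. We may assume that $Z\neq\emptyset$. In suitable local coordinates
$(x_1,\ldots,x_m,y_1,\ldots,y_{n-m})$ at $q\in Z$, we have
$$
W=\{x_1,\ldots,x_m\geq 0\},\qquad
Z=\{x_1=\cdots=x_k=y_1=\cdots=y_l=0\},
$$
where $1\leq k\leq m$. We call the first $k$ faces {\it containing} and the other
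faces {\it transverse}. Cutting the real blow-up along its exceptional divisor
amounts to introducing polar coordinates. Thus $W'$ is obtained from $W$ by
introducing polar coordinates in $(x_1,\ldots,x_k,y_1,\ldots,y_l)$.

Fix a strict vector field $\xi$ on $W$, and write $\ell=\ell_\xi$. We shall
construct an admissible vector field $\xi'$ on $W'$ such that the transition
family of $(\xi,\xi')$ satisfies (S3). By Proposition~\ref{prop:compare}(ii), this
will complete the proof.

\smallskip
{\it Step 1: coordinates near $Z$.} The map $\ell$ is injective on $\partial W$,
and $\xi$ is transverse to every face. Hence $\ell$ embeds $Z$ in $S$, and every
face is locally part of the graph of a smooth function under (\ref{eq:embed}).
Choose a component of $D$ containing $C$. Patching local graph functions by a
partition of unity on $S$, we may subtract a function of $\ell$ from $t$ so that,
near $Z$, the new $t$ is a defining function of the face lying over this
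component. Thus $t\geq 0$, $t|_Z=0$ and $\xi t=1$. We may take the defining
function of any other face in the form $t-g\circ\ell$. For a component $D_j$ of $D$
not containing $C$, patching gives one such function $g_j$ on a neighborhood of
$\ell(Z_j)$, where $Z_j$ is the part of $Z$ lying over $D_j$.

Extend the compact submanifold with corners $\ell(Z)$ to a submanifold $Z^+$ of
$S$ without boundary, of the same dimension. At $\ell(q)$, the restrictions to
$Z^+$ of the functions $g_j$ for the transverse faces through $q$ have independent
differentials. So there are local coordinates $(v,c)$ on $S$ in which
$Z^+=\{v=0\}$ and these $g_j$ are among the coordinates $c$. Patch the local vector
fields $\sum_iv_i\partial_{v_i}$ by a partition of unity, using charts so small
that a chart meets $\ell(Z_j)$ only if its center lies in $\ell(Z_j)$. After
shrinking $Z^+$, we obtain a vector field $H$ near $Z^+$ which vanishes on $Z^+$,
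whose linearization in the normal directions is the identity, and which satisfies
\begin{equation}\label{eq:Hg}
Hg_j=0\quad\text{near }\ell(Z_j).
\end{equation}
By the linearization theorem for such Euler-like vector
fields~\cite[Section 2]{BLM}, there is a tubular neighborhood of $Z^+$ in $S$ whose
Euler vector field agrees with $H$ near $\ell(Z)$. Give it a fiber metric, and let
$(v,c)$ now denote the fiber and base coordinates in local orthonormal
trivializations.

Then $(t,v,c)$ are coordinates on $W$ near $Z$, in which $\xi=\partial_t$. We regard
$H=\sum_iv_i\partial_{v_i}$ as a vector field in these coordinates. The functions
$t$ and $v_i$ vanish on $Z$, have independent differentials, and are as many as the
codimension of $Z$. Hence they generate the ideal $I$ of $Z$ in the ring of smooth
functions near $Z$. Put
$$
\sigma=\sqrt{t^2+|v|^2},\qquad R=t\xi+H.
$$
On $W'$, the function $\sigma$ is a defining function of the new face. The other
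defining functions near that face are $x_i/\sigma$ for the containing faces, and
$x_j=t-g_j$ for the transverse ones. The vector fields $R/\sigma=\partial_\sigma$ and
$\sigma\xi$ are smooth on $W'$ near the new face, and are bounded as vector fields
on $W$. We normalize all $x_i$ by $\xi x_i=1$, as above. For a containing face,
$x_i\in I$, and so $Rx_i-x_i\in I^2$. For a transverse face, (\ref{eq:Hg}) applies.
Thus
\begin{equation}\label{eq:R}
Rx_i=x_i+O(\sigma^2)\quad\text{(containing)},\qquad
Rx_j=t\quad\text{(transverse)}.
\end{equation}

\smallskip
{\it Step 2: the vector field $\xi'$.} Cover $Z$ by finitely many charts of this
kind. Choose $A>0$ larger than all the constants implicit in (\ref{eq:R}), and put
$Y=R/\sigma+A\sigma\xi$. Then
\begin{align}
Y\sigma&=1+At,\label{eq:Y1}\\
Y(x_i/\sigma)&=\frac{Rx_i-x_i}{\sigma^2}+A>0\quad\text{where }x_i/\sigma=0,
\label{eq:Y2}\\
Yx_j&=\frac t\sigma+A\sigma\geq 0,\label{eq:Y3}
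\end{align}
for containing faces $i$ and transverse faces $j$. Moreover, (\ref{eq:R}) gives
$Yx_i\geq x_i/\sigma$ for every containing face. Since there is at least one such
face, (\ref{eq:rho}) and (\ref{eq:Y3}) imply that
$$
Y\rho/\rho\geq 1/\sigma-O(1)
$$
in the interior. Hence $Y\rho>0$ at the interior points of a small neighborhood $O$
of $Z$. We take $O$ disjoint from $S$ and so small that everything above is valid on
it.

Choose a smooth function $0\leq\chi\leq 1$ on $W$, compactly supported in $O$ and
equal to $1$ near $Z$. Define
$$
\xi'=(1-\chi)\xi+\chi Y.
$$
This is a smooth vector field on $W'$. By (\ref{eq:Y1})--(\ref{eq:Y3}), it is
nonnegative on the defining function of each face, along that face. At points of the
new face, it is positive on $\sigma$. At all other boundary points, it is positive on
every defining function. Thus $\xi'$ is admissible on $W'$. It also satisfies
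$\xi'\rho>0$ on $N$, for the function $\rho$ of $W$. So the transition family
$(\psi_s)$ of $(\xi,\xi')$ is defined.

\smallskip
{\it Step 3: the transition family.} On $N$, the vector field $\xi'$ is the sum of a
multiple of $\xi$ and $(\chi/\sigma)H$. Therefore, along an orbit of $\xi'$, the
point $\ell$ of $S$ moves with velocity $(\chi/\sigma)H$. It is constant outside the
compact set $K=\ell({\rm supp}\,\chi)$. Within the tubular neighborhood, $c$ is
constant and $v$ is multiplied by the exponential of the integral of $\chi/\sigma$
along the orbit. For $s>0$, the orbit segment between $S$ and $\{\rho=s\}$ is a
compact subset of the interior, so this integral is a smooth function of the
initial point and of $s$. Hence $\psi_s(v)=e^{\tau(v,s)}v$, where $\tau$ is smooth and
vanishes outside $K$. This is (S3).
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sect:proof}

We use the weak factorization theorem in the following form. It is due to
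Abramovich, Karu, Matsuki and W{\l}odarczyk~\cite[Theorem 0.3.1]{AKMW}; for the
statement over a field that is not algebraically closed, see also
\cite[Theorem 2.1]{Bittner}.

\begin{theorem}\label{thm:wf}
Let $V$ and $V^*$ be smooth complete varieties over a field of characteristic zero
with a common dense open subset $U$, whose complements in $V$ and $V^*$ are simple
normal crossings divisors. Then there are smooth complete varieties
$V=V_0,V_1,\ldots,V_k=V^*$ containing $U$ with the following properties. Each
$V_i\setminus U$ is a simple normal crossings divisor. For each $i$, one of $V_{i-1}$
and $V_i$ is the blow-up of the other along a smooth irreducible center which is
contained in this divisor and has normal crossings with it.
\end{theorem}

Let $F$ be a polynomial automorphism of $\R^n$. We take $U=\A^n$, and let $V$ and
$V^*$ be two copies of $\PP^n$. We embed $U$ in $V$ in the standard way, and in $V^*$
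by $F$ followed by the standard embedding.

The manifold $W(V)$ is the closed ball obtained by adding a sphere at infinity to
$\R^n$. Its boundary has the defining function $1/|x|$, and it carries a strict
vector field which near the boundary is a positive multiple of $-\partial_r$. Hence
$W(V)$ is straight. By Theorem~\ref{thm:wf} and Proposition~\ref{prop:key}, $W(V^*)$
is also straight.

On $W(V^*)$, we may take $\rho=1/|F|$ near the boundary, and a strict vector field
$\xi$ which near the boundary is the pullback by $F$ of a positive multiple of
$-\partial_r$. Then $S$ is identified with $S^{n-1}$ in such a way that
$\ell_\xi=F/|F|$. By Proposition~\ref{prop:compare}(i), there exist $h\in\T$ and a
diffeomorphism $\iota$ of $S^{n-1}$ such that
$$
h=\bigl(\iota(F/|F|),\ \log|F|\bigr)
$$
outside a compact set. This means that $hF^{-1}$ is conical. By
Lemma~\ref{lem:conical}, we conclude that $F\in\T$.

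It remains to make the factors analytic. Write $F^{-1}=E_1\cdots E_N$, where the
$E_j$ are smooth elementary diffeomorphisms. Give the space of maps the strong $C^1$
topology. In this topology, analytic functions are dense~\cite{Whitney},
diffeomorphisms form an open set, and composition of proper maps is continuous
(see~\cite[Chapter 2]{Hirsch}). By approximating the one nontrivial component of each
$E_j$, we obtain analytic elementary diffeomorphisms $E_j'$ such that
$$
G=E_1'\cdots E_N'F
$$
satisfies $\|DG-I\|\leq 1/2$ everywhere. Since $G$ is analytic, it is a composition of
$n$ analytic elementary diffeomorphisms by Lemma~\ref{lem:small}(i). The inverse of an
analytic elementary diffeomorphism is again one. Hence
$F=(E_N')^{-1}\cdots(E_1')^{-1}G$ has the required form. This completes the proof of
Theorem~\ref{thm:main}. \qed

\section{Nagata's automorphism and overshears}\label{sect:nagata}

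In this section, we prove Theorem~\ref{thm:nagata}. Put $s=xz$, so that $w=s+y^2$. For
an analytic function $a$ of $w$, and a positive analytic function $u$ of $(s,y)$,
define
$$
E_a=(x-2ay-a^2z,\ y+az,\ z),\qquad T_u=(x/u,\ y,\ uz).
$$
The map $E_a$ preserves $w$, and $T_u$ preserves $s$ and $y$. It follows that
$E_aE_{a'}=E_{a+a'}$ and $T_uT_{u'}=T_{uu'}$. If $u$ is a function of $w$ alone, then a
direct computation gives
$$
T_u^{-1}E_aT_u=E_{au}.
$$
Nagata's automorphism is $E_w$. Put $u_\pm=(w\pm 1)^2+1$. Since $w=(u_+-u_-)/4$, we get
\begin{equation}\label{eq:factor}
E_w=T_{u_+}^{-1}E_{1/4}T_{u_+}\,T_{u_-}^{-1}E_{-1/4}T_{u_-}.
\end{equation}
For a constant $a$, the map $E_a$ is a composition of two overshears. So it suffices to
prove the following lemma, because $4\cdot 14+2\cdot 2=60$.

\begin{lemma}
For each $d\in\R$, the map $T_u$ with $u=(w+d)^2+1$ is a composition of $14$ analytic
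overshears.
\end{lemma}

\begin{proof}
Let $\phi$ be a positive analytic function of one variable. Then $T_{\phi(y)}$ is a
composition of two overshears. Let $Y=\alpha(s)y+\beta(s)$, where $\alpha>0$ and $\beta$
are analytic. Then $P=(x,Y,z)$ is an overshear which preserves $s$, and
$$
T_{\phi(Y)}=P^{-1}T_{\phi(y)}P.
$$
Hence $T_{\phi(Y)}$ is a composition of four overshears.

For $s\in\R$, let $\zeta(s)=b(s)+\sqrt{-1}\,c(s)$ be the square root of $\sqrt{-1}-s-d$
with $c(s)>0$. The functions $b$ and $c$ are real analytic, and
$$
u=|y^2-\zeta^2|^2=\bigl((y-b)^2+c^2\bigr)\bigl((y+b)^2+c^2\bigr).
$$
Put $Y_1=(y-b)/c$, $Y_2=(y+b)/c$ and $Y_3=y+4\log c$. Then
$$
u=(1+Y_1^2)\,(1+Y_2^2)\,e^{Y_3}\,e^{-y}.
$$
Therefore $T_u$ is a composition of $4+4+4+2=14$ overshears.
\end{proof}

As in Smith's proof of stable tameness~\cite{Smith}, the idea is to produce the factor
$w$ by a conjugation. In (\ref{eq:factor}), multiplication of $z$ by a positive function
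takes the place of translation of an additional variable.

\section{Remarks}\label{sect:last}

Theorem~\ref{thm:main} does not extend to all analytic diffeomorphisms. For a
diffeomorphism $F$ of $\R^2$, the action of $DF$ on directions lifts to a continuous map
$\Theta_F:\R^2\times\R\to\R$, where the factor $\R$ records the angle. Put $e_F=1$ if $F$
preserves orientation, and $e_F=-1$ otherwise. The property that
$\Theta_F(x,\theta)-e_F\theta$ is bounded is stable under composition. It holds for
elementary diffeomorphisms, since their derivatives preserve a fixed line. It fails for
the analytic diffeomorphism which rotates the circle $|x|=R$ through the angle $R^2$,
because that map turns the tangent directions of the circle through the same angle. Hence
this map does not belong to $\T$.

Our proof gives no bound for the number of factors in Theorem~\ref{thm:main}. We do not
know whether there is a bound depending only on $n$. Nor do we know whether analytic
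overshears suffice for every polynomial automorphism, as they do for Nagata's.

Finally, both proofs depend on the order of $\R$. The first uses monotonicity and
partitions of unity, and the second uses the fact that $w$ is a difference of two
functions of $w$ without zeros. The second fact has no counterpart for entire functions
which is usable in (\ref{eq:factor}). Whether Nagata's automorphism is a finite
composition of holomorphic overshears of $\C^3$ is not decided here.

\end{document}
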